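# Optimal Recovery Rates for Personalized PageRank on Random Neighborhood Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case error with which Personalized PageRank (PPR), run on a neighborhood graph of i.i.d. samples, recovers a cluster with population normalized cut $\Phi$, conductance $\Psi$ and local spread $s$. Green, Balakrishnan and Tibshirani bounded this error by $\Phi\Psi^{-2}\log^2(1/s)$. We show that the correct rate is
$$\min\Bigl\{1,\ \frac{\Phi}{\Psi^2}\log\Bigl(1+\frac{\Psi}{s}\Bigr)\Bigr\}.$$
The upper bound needs no regularity of the cluster or the density. The lower bound holds for all sufficiently small values of the three parameters, and it applies to every teleportation parameter and every sweep cut. For density clusters we also give a bound that does not deteriorate as the graph radius shrinks to the connectivity scale.

## 1 Introduction

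Local clustering seeks the group of points surrounding a given seed. A standard method computes a PPR vector from the seed and thresholds it. Green, Balakrishnan and Tibshirani [9], henceforth GBT, asked what this method finds when the graph is built from a random sample, and bounded its error by three functionals of the sampling distribution. In this paper we find the optimal bound in terms of those functionals. We first recall the setting and then describe our results.

### 1.1 PPR on a Neighborhood Graph

Let $G=(V,E)$ be a finite simple graph, with isolated vertices discarded. For $S\subseteq V$, let $\mathrm{vol}(S)$ be the sum of the degrees in $S$, and let $\mathrm{cut}(S)$ be the number of edges leaving $S$. The *conductance* and *local spread* of $G$ are
$$\Psi(G)=\min_{\emptyset\ne S\subsetneq V}\frac{\mathrm{cut}(S)}{\min\{\mathrm{vol}(S),\mathrm{vol}(S^c)\}},\qquad s(G)=\frac{(\min_u\deg u)^2}{\mathrm{vol}(V)}.$$
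Let $P$ be the transition matrix of simple random walk on $G$. For a seed $v$ and a teleportation parameter $\alpha\in(0,1)$, the PPR vector solves
$$p_v=\alpha e_v+(1-\alpha)\,p_v(I+P)/2 .$$
We write $h_v(u)=p_v(u)/\deg u$ and $a=2\alpha/(1-\alpha)$. The *sweep cuts* are the sets $S_{\beta,v}=\{u:h_v(u)>\beta\}$. The algorithm of GBT returns the sweep cut of smallest normalized cut among thresholds $\beta$ in a given range. Our upper bounds hold for all thresholds in the range at once.

Let $X=\{x_1,\dots,x_n\}$ be an i.i.d. sample from a distribution $\mathbb P$ on $\mathbb R^d$ with density $f$. The graph $G_{n,r}$ joins distinct sample points at distance at most $r$. For a candidate cluster $\mathcal C\subseteq\mathbb R^d$, put $\mathcal C[X]=\mathcal C\cap X$. The error of a set $S\subseteq X$ is
$$\mathrm{err}(S)=\frac{\mathrm{vol}(S\,\triangle\,\mathcal C[X])}{\mathrm{vol}(\mathcal C[X])},$$
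with volumes taken in $G_{n,r}$.

### 1.2 Population Functionals

Let $k(x,y)=\mathbf 1\{\|x-y\|\le r\}$. For a measure $\mu$, define
$$\deg_\mu(x)=\int k(x,y)\,d\mu(y),\qquad \mathrm{vol}_\mu(\mathcal S)=\int_{\mathcal S}\deg_\mu d\mu,\qquad \mathrm{cut}_\mu(\mathcal S)=\int_{\mathcal S}\int_{\mathcal S^c}k\,d\mu\,d\mu,$$
and let $\Phi_\mu(\mathcal S)=\mathrm{cut}_\mu(\mathcal S)/\min\{\mathrm{vol}_\mu(\mathcal S),\mathrm{vol}_\mu(\mathcal S^c)\}$. Write $\widetilde{\mathbb P}=\mathbb P(\cdot\mid\mathcal C)$. The population *normalized cut*, *conductance* and *local spread* of $\mathcal C$ are
$$\Phi_{\mathbb P,r}(\mathcal C)=\Phi_{\mathbb P}(\mathcal C),\qquad \Psi_{\mathbb P,r}(\mathcal C)=\inf_{\mathcal S\subseteq\mathcal C}\Phi_{\widetilde{\mathbb P}}(\mathcal S),\qquad s_{\mathbb P,r}(\mathcal C)=\frac{\inf_{x\in\mathcal C}\deg_{\widetilde{\mathbb P}}(x)^2}{\mathrm{vol}_{\widetilde{\mathbb P}}(\mathcal C)}.$$
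We call $\mathcal C$ a **$(\phi,\psi,s)$-cluster** if $\Phi_{\mathbb P,r}(\mathcal C)\le\phi$, $\Psi_{\mathbb P,r}(\mathcal C)\ge\psi$ and $s_{\mathbb P,r}(\mathcal C)\ge s$, where $\phi,\psi,s\in(0,1]$. The relevant time scale is
$$T(\psi,s)=\frac{\log(1+\psi/s)}{\psi^2}=\frac1\psi\int_0^1\frac{dz}{\psi z+s}.$$
This function decreases in both arguments, and satisfies $T(c\psi,cs)=c^{-2}T(\psi,s)$ and $T(\psi,s)\ge(\log2)/\psi$.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants unless we say otherwise.

### 1.3 Main Results

The main theorem of GBT [9, Theorem 3] gives an error of order $\phi\,\psi^{-2}\log^2(32/s)$ for large $n$. It assumes that $\mathcal C$ is a bounded Lipschitz domain on which $f$ is bounded above and below. Our first result, stated formally in Theorems 3 and 5, replaces this bound by the optimal one.

**Theorem 1 (Informal).** *Properly initialized PPR recovers every $(\phi,\psi,s)$-cluster with error $\lesssim\min\{1,\phi\,T(\psi,s)\}$. Conversely, for all small $\phi,\psi,s$ there is a convex $(\phi,\psi,s)$-cluster for which no choice of $\alpha$ and $\beta$ achieves a smaller order of error.*

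The gain over GBT is always at least of order $\log(1/s)$. When $s\ge\psi$ the rate is $\phi/(\psi s)$, so the dependence on the conductance is linear instead of quadratic.

For a fixed cluster and $r\to0$, one typically has $\phi\asymp\psi\asymp r$, and bounds of this type become vacuous. GBT pose the treatment of shrinking radii as an open problem. Our second result, stated formally in Theorem 4, solves it for density clusters.

**Theorem 2 (Informal).** *Consider a density cluster of thickness $\sigma$ that is an $M$-Lipschitz, volume-preserving image of a convex set of diameter $\rho$. Suppose that the density drops by a factor $\epsilon$ around it. For every radius from order $(\log n/n)^{1/d}$ up to $\sigma/4$, properly initialized PPR has error at most of order*
$$\frac{\epsilon r}{\sigma}+\Bigl(\frac{\epsilon M\rho}{\sigma}\Bigr)^2 .$$

The corresponding bound in [9, Theorem 4] has order $\epsilon\,M^2\rho^2(\sigma r)^{-1}\log^2(M\rho/r)$.

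### 1.4 Related Work

**Recovery by PPR.** Sweep cuts of PPR were analyzed by Andersen, Chung and Lang [4]. Allen-Zhu, Lattanzi and Mirrokni [1] bound the error on a fixed graph by the normalized cut times the mixing time of the cluster, and GBT build on this bound. Combining [1] with standard mixing estimates that use the minimum degree (see [2, 8]) gives $\phi\psi^{-2}\log(1/s)$. We therefore do not regard the removal of one logarithm, by itself, as new.

The lower bound in [1] concerns the normalized cut of the output. The lower bound in [9] concerns one planar example and one choice of $\alpha$. We know of no earlier lower bound that matches an upper bound on the recovery error in these parameters.

**Techniques.** We use the bound on the drop of a PPR vector across a cut due to Andersen and Chung [3]. We sum such drops in the manner of Lovász and Kannan [17] and of Kwok, Lau and Lee [14]. For regular graphs, the results of [14] imply a spectral gap $\gtrsim\Psi s$, which anticipates our regime $s\ge\psi$. Comparing a function with its rounding is an idea from [15]. Janson et al. [12] prove that the Cheeger constant of a graphon is continuous under a minimum degree condition, which is a qualitative relative of our Proposition 3.

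**Other settings.** Yuan, Calder and Osting [19] obtain a continuum limit of PageRank with a smooth teleportation distribution, when $nr^{d+2}\gg\log n$. Radius-free guarantees for global spectral clustering appear in [7], and local recovery in a planted random graph is studied in [10]. The recent papers [16, 18] accelerate the computation of PPR.

### 1.5 Organization

Section 2 treats generic clusters and Section 3 treats density clusters. Section 4 gives the matching lower bound, and Section 5 discusses what remains open. All proofs are in the appendices.

## 2 Upper Bound for a Generic Cluster

We first bound the error on a fixed graph by two new functionals. We then control these by the normalized cut, conductance and local spread, and finally pass from the sample to the population.

### 2.1 Fixed Graphs

For $g:V\to\mathbb R$, define the energy of $g$ and its flux across level $t$ by
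$$\mathcal E(g)=\sum_{uw\in E}(g(u)-g(w))^2,\qquad F_g(t)=\sum_{uw\in E:\ g(u)>t\ge g(w)}(g(u)-g(w)).$$

**Definition 1.** Let $H$ be a connected graph with at least one edge. Its *flux constant* $\tau(H)$ is the least number such that
$$\sum_u\deg_H(u)\,g(u)\le\tau(H)\,\sup_{t\ge0}F_g(t)$$
for every $g\ge0$ whose support carries at most half the volume of $H$.

Taking $g$ to be the indicator of one vertex shows that $\tau(H)\ge1$.

**Definition 2.** The *relaxed cut* of $C\subseteq V$ is
$$\Theta_a(C)=\frac1{\mathrm{vol}(C)}\min_{g:V\to\mathbb R}\Bigl\{\sum_u\deg(u)\,(g(u)-\mathbf 1_C(u))^2+\frac{\mathcal E(g)}a\Bigr\}.$$

Taking $g=\mathbf 1_C$ gives $\Theta_a(C)\le\mathrm{cut}(C)/(a\,\mathrm{vol}(C))$. A smoother $g$ can do much better, because it does not charge for walks that leave $C$ and quickly return.

**Proposition 1.** *Let the induced graph $G[C]$ be connected, with $|C|\ge2$, and suppose that $a\le1/(48\,\tau(G[C]))$. For each $\eta\in(0,1)$ there is a set $C^g\subseteq C$ with $\mathrm{vol}(C^g)\ge(1-\eta)\mathrm{vol}(C)$ such that, for all $v\in C^g$ and $0<\beta<1/(4\,\mathrm{vol}(C))$,*
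$$\mathrm{vol}(S_{\beta,v}\,\triangle\,C)\le\frac{45\,\Theta_a(C)}{\eta\beta}.$$

### 2.2 Bounds on the Flux Constant

Let $\Psi_j$ be the minimum of $\mathrm{cut}(S)/\mathrm{vol}(S)$ over the nonempty sets carrying at most a fraction $2^{-j}$ of the volume of $H$. If there is no such set, put $\Psi_j=1$.

**Proposition 2.** *For every connected graph $H$ with at least one edge, writing $s=s(H)$,*
$$\tau(H)\ \lesssim\ 1+\sum_{j\ge1:\ 2^{-j}>s/2}\frac{2^{-j}}{\Psi_j\,(2^{-j}\Psi_j+s)}\ \lesssim\ T(\Psi(H),s).$$

The local spread does more here than provide a warm start. A set of relative volume below $s/2$ sends most of its edges outside itself. It therefore cannot smooth the passage of a function across a cut, and this saves a factor at every scale below $s/\Psi(H)$.

### 2.3 From Sample to Population

**Proposition 3.** *There is a universal constant $c_1$ with the following property. Let $\mathcal C$ be a $(\phi,\psi,s)$-cluster, and let $n\ge2$ satisfy*
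$$\frac n{\log n}\ge\frac{c_1}{\mathbb P(\mathcal C)^2\,s^2\min\{\phi,\psi\}}.\tag{1}$$
*Put $C=\mathcal C[X]$ and $H=G_{n,r}[C]$. With probability at least $1-1/n$,*
$$\Psi(H)\gtrsim\psi,\qquad s(H)\gtrsim s,\qquad\mathrm{cut}(C)\le3\phi\,\mathrm{vol}(C),\qquad0.9\le\frac{\mathrm{vol}(C)}{n(n-1)\mathrm{vol}_{\mathbb P}(\mathcal C)}\le1.1 .$$

### 2.4 Recovery Guarantee

Call a threshold $\beta$ *admissible* if $\frac1{20}\le\beta\,\mathrm{vol}(\mathcal C[X])<\frac14$. By the last estimate in Proposition 3, the thresholds prescribed by GBT are admissible with high probability.

**Theorem 3.** *There is a universal constant $c_2$ with the following property. Let $\mathcal C$ be any measurable $(\phi,\psi,s)$-cluster, and assume (1). With probability at least $1-1/n$, for every $\alpha\le1/(c_2T(\psi,s))$ and every $\eta\in(0,1)$, there is a set of seeds carrying at least a fraction $1-\eta$ of the volume of $\mathcal C[X]$ on which*
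$$\mathrm{err}(S_{\beta,v})\le\frac{c_2\,\phi}{\eta\,\alpha}\qquad\text{for all admissible }\beta .$$
*In particular, for $\eta=1/2$ and $\alpha$ within a constant factor of its upper limit,*
$$\mathrm{err}(S_{\beta,v})\lesssim\min\Bigl\{1,\ \frac{\phi}{\psi^2}\log\Bigl(1+\frac\psi s\Bigr)\Bigr\}.$$

We add two remarks.

- The theorem assumes nothing about the shape of $\mathcal C$ or the size of $f$. Condition (1) involves only the three functionals and the mass of the cluster. By contrast, [9] uses an optimal transport estimate with rate $n^{-1/d}$ and constants that depend on the domain.
- The same bound holds for an approximate PPR vector whose normalized entries lie in $[h_v-\varepsilon,h_v]$, provided that $\beta$ and $\beta+\varepsilon$ are admissible. Its sweep cut lies between $S_{\beta+\varepsilon,v}$ and $S_{\beta,v}$.

## 3 Upper Bound for a Density Cluster

We use the geometric conditions of GBT. Let $\mathcal C=\{x:\mathrm{dist}(x,\mathcal C_0)<\sigma\}$, where $\mathcal C_0$ is a nonempty set, for example a connected component of an upper level set of $f$. Write $\nu$ for Lebesgue measure.

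- **(D1)** $0<\lambda\le f\le\Lambda$ on $\mathcal C$.
- **(D2)** There are $\theta>0$ and $\gamma\in[0,1]$ such that $f(x)\le\lambda-\theta\,\mathrm{dist}(x,\mathcal C)^\gamma$ whenever $0<\mathrm{dist}(x,\mathcal C)\le\sigma$.
- **(D3)** $\mathcal C$ is the image of a convex set of diameter at most $\rho$ under a $\nu$-preserving, $M$-Lipschitz bijection, where $M\ge1$.

Fix $\epsilon\in(0,1]$ with $\epsilon\lambda\ge\lambda-\theta r^\gamma/(\gamma+1)$. When $\gamma=0$, we can take $\epsilon$ independent of $r$. In this section and in Appendix C, constants may depend on $d$ and $\Lambda/\lambda$, and on nothing else.

**Proposition 4.** *Assume (D1)–(D3) and $n\ge2$. Suppose that, for a large enough constant $b_1$,*
$$r\le\sigma/4\qquad\text{and}\qquad n\epsilon\lambda r^d\ge b_1\log n.\tag{2}$$
*With probability at least $1-1/n$, the graph $H=G_{n,r}[\mathcal C[X]]$ is connected, and for all $a>0$,*
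$$\tau(H)\lesssim\frac{M^2\rho^2}{r^2},\qquad\Theta_a(\mathcal C[X])\lesssim\frac{\epsilon r}\sigma+\epsilon^2+\frac{\epsilon^2r^2}{a\sigma^2}.$$

**Theorem 4.** *Under the assumptions of Proposition 4 there is a constant $b_2$ with the following property. With probability at least $1-1/n$, for every $\alpha\le r^2/(b_2M^2\rho^2)$ and every $\eta\in(0,1)$, there is a set of seeds carrying at least a fraction $1-\eta$ of the volume of $\mathcal C[X]$ on which*
$$\mathrm{err}(S_{\beta,v})\le\frac{b_2}\eta\Bigl(\frac{\epsilon r}\sigma+\frac{\epsilon^2r^2}{\alpha\sigma^2}\Bigr)\qquad\text{for all admissible }\beta.$$
*For $\alpha\asymp r^2/(M\rho)^2$, the right side has order $\eta^{-1}\bigl(\epsilon r/\sigma+(\epsilon M\rho/\sigma)^2\bigr)$.*

Some comments follow.

- The bound improves on [9, Theorem 4] even for a fixed radius. The logarithms disappear, and the leading term is quadratic in $\epsilon$.
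- GBT study two dense $\sigma\times\rho$ rectangles separated by a strip of relative density $\epsilon$. Ignoring logarithms, they prove recovery for $\epsilon\ll(\sigma/\rho)^2$ and failure for $\epsilon\gg(\sigma/\rho)^{1/4}$. With the corners rounded, as in their discussion, Theorem 4 extends recovery to $\epsilon\ll\sigma/\rho$.
- Our constants are exponential in $d$, whereas those in [9] are polynomial. To retain polynomial dependence, one can instead insert their bounds on the population functionals into Theorem 3.

## 4 Matching Lower Bound

We now show that Theorem 3 cannot be improved, even if $\alpha$ and $\beta$ are chosen with full knowledge of the cluster and the sample.

**Theorem 5.** *There are universal constants $c_3,c_4>0$ with the following property. For all $\phi,\psi,s\in(0,c_3]$ there are a dimension $d$, a radius $r$, a bounded density $f$, and a bounded, open, convex $(\phi,\psi,s)$-cluster $\mathcal C$ with $\inf_{\mathcal C}f>0$, for which the following holds with probability tending to one as $n\to\infty$. For all seeds in a set carrying at least $99\%$ of the volume of $\mathcal C[X]$,*
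$$\inf_{\alpha\in(0,1)}\ \inf_{\beta\ge0}\ \mathrm{err}(S_{\beta,v})\ \ge\ c_4\min\Bigl\{1,\ \frac\phi{\psi^2}\log\Bigl(1+\frac\psi s\Bigr)\Bigr\}.$$

The cluster is modeled on a subdivided expander, which a random walk needs time $T=T(\psi,s)$ to cross. We attach a decoy clique evenly to the whole cluster, with relative volume a small multiple of $\phi T$. The decoy fills with probability mass faster than the remote parts of the cluster do. Hence every sweep cut either admits much of the decoy or misses a constant fraction of the cluster.

The example satisfies the regularity assumptions of [9, Theorem 3], so these assumptions do not permit a better rate. It also shows that positive bounds on the three functionals can never, by themselves, force the error to vanish as $n\to\infty$.

## 5 Discussion

Theorems 3 and 5 determine the worst-case error of PPR in terms of $(\phi,\psi,s)$, up to universal constants. Theorem 4 shows that the relaxed cut gives stronger conclusions when more is known about the geometry.

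Three limitations remain. The dimension in Theorem 5 grows as the parameters shrink, and we have not determined the optimal rate in each fixed dimension. We have not proved a converse to Theorem 4 at the scale $\epsilon\asymp\sigma/\rho$. Finally, as in [1, 9], the upper bounds use tuning parameters that depend on the cluster.

## Appendix A. Proofs for Fixed Graphs

The PPR equation is equivalent to $p_v=e_vR_a$, where $R_a=a((1+a)I-P)^{-1}$. This matrix is stochastic, and it is self-adjoint for the degree-weighted inner product. In particular, $h_v(u)=h_u(v)$. Summing the equation over a set $U$ gives
$$\sum_{uw\in E:\ u\in U,\ w\notin U}(h_v(u)-h_v(w))=a\bigl(\mathbf 1\{v\in U\}-p_v(U)\bigr).\tag{3}$$
Thus $F_{h_v}(t)\le a$ for all $t$, as observed in [3].

### A.1 Proof of Proposition 1

Put $H=G[C]$ and $\tau=\tau(H)$. Let $V_H$ be the total volume of $H$, and let $\|g\|_1=\sum_{u\in C}\deg_H(u)|g(u)|$. Define the escape probability $\mathrm{esc}_a(v)=p_v(C^c)$.

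**Step 1: average escape.** For $y\ge0$ we have $\min_z\{(z-1)^2+yz^2/a\}=y/(a+y)$. Diagonalizing $I-P$ therefore gives
$$\mathrm{vol}(C)\,\Theta_a(C)=\langle\mathbf 1_C,(I-R_a)\mathbf 1_C\rangle=\sum_{v\in C}\deg(v)\,\mathrm{esc}_a(v).\tag{4}$$

**Step 2: flatness inside $C$.** Let $h=h_v^{(b)}$ be the normalized PPR vector of $v\in C$ with parameter $b\le1$ in place of $a$. Let $m$ be a median of $h$ on $C$ for the weights $\deg_H$. Truncating a function or deleting edges cannot increase its flux. So Definition 1, applied to $(h-m)_+$ and $(m-h)_+$, gives $\|h-m\|_1\le2\tau b$.

By (3) with $U=C^c$,
$$\sum_{w\in C}(\deg w-\deg_Hw)\,h(w)\le(1+b)\,\mathrm{esc}_b(v).$$
Hence $1-3\,\mathrm{esc}_b(v)\le\|h\|_1\le1$. Since $|mV_H-\|h\|_1|\le\|h-m\|_1$, we obtain
$$\|h-1/V_H\|_1\le4\tau b+3\,\mathrm{esc}_b(v).\tag{5}$$

**Step 3: a pointwise bound.** The resolvent identity reads $R_a=\frac12R_{2a}+\frac12R_{2a}R_a$, and all entries are nonnegative. Thus $\mathrm{esc}_{2a}\le2\,\mathrm{esc}_a$. Using symmetry, we also get
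$$h_v(u)\ge\frac12\sum_{w\in C}\deg_H(w)\,h_v^{(2a)}(w)\,h_u^{(a)}(w).$$
Truncate both factors at $1/V_H$, and use $yz\ge1-(1-y)-(1-z)$ for $y,z\in[0,1]$. By (5), for $u,v\in C$,
$$h_v(u)\ge\frac{1-12\tau a-6\,\mathrm{esc}_a(v)-3\,\mathrm{esc}_a(u)}{2V_H}.$$
Let $C^*=\{u\in C:\mathrm{esc}_a(u)\le1/36\}$. For $u,v\in C^*$, the right side is at least $1/(4V_H)>\beta$. So $C^*\subseteq S_{\beta,v}$ whenever $v\in C^*$.

**Step 4: conclusion.** Write $\Theta=\Theta_a(C)$, and let $C^g=\{v\in C:\mathrm{esc}_a(v)\le\Theta/\eta\}$. By (4) and Markov's inequality, $C^g$ has the required volume, and
$$\mathrm{vol}(C\setminus C^*)\le36\,\Theta\,\mathrm{vol}(C)\le9\Theta/\beta.$$
Moreover, $\mathrm{vol}(S_{\beta,v}\setminus C)\le\mathrm{esc}_a(v)/\beta$.

If $\Theta/\eta\le1/36$, then $C^g\subseteq C^*$, and the symmetric difference has volume at most $10\Theta/(\eta\beta)$. Otherwise the trivial bound $\mathrm{vol}(C)+1/\beta\le5/(4\beta)$ is at most $45\Theta/(\eta\beta)$. ∎

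### A.2 Proof of Proposition 2

Let $V_H$ be the total volume, and let $D=sV_H$ be the squared minimum degree. A set $U$ with $\mathrm{vol}(U)\le D/2$ has at most $\sqrt D/2$ vertices. Consequently,
$$\mathrm{vol}(U)\le D/2\ \Longrightarrow\ \text{each vertex of $U$ has at least half its neighbors outside $U$.}\tag{6}$$
Fix $g$ as in Definition 1. Put $F=\sup_{t\ge0}F_g(t)$ and $N(t)=\mathrm{vol}\{g>t\}$. We must bound $\int_0^\infty N$.

**Step 1: the top levels.** Let $t_0$ be the least $t\ge0$ with $N(t)\le D/2$. By (6),
$$\int_{t_0}^\infty N=\sum_u\deg(u)\,(g(u)-t_0)_+\le2F_g(t_0)\le2F.$$

**Step 2: a drop estimate.** Suppose that $\mathrm{cut}\{g>y\}\ge\kappa$ for all $y\in(t,t')$. Suppose also that $U=\{t<g<t'\}$ has volume at most $\frac12\max\{\kappa,D\}$. We claim that
$$t'-t\le9F/\kappa.\tag{7}$$
Let $\chi$ be $(g-t)/(t'-t)$ clipped to $[0,1]$, and let $S=\{\chi>1/2\}$. Then $\mathrm{cut}(S)\ge\kappa$, and
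$$\mathcal E(\chi)\le\frac1{t'-t}\sum_{uw\in E}|g(u)-g(w)|\,|\chi(u)-\chi(w)|=\frac1{(t'-t)^2}\int_t^{t'}F_g\le\frac F{t'-t}.$$
It remains to show that $\mathcal E(\chi)\ge\kappa/9$.

If $\mathrm{vol}(U)\le\kappa/2$, then at least $\kappa/2$ of the edges leaving $S$ avoid $U$. Each of them contributes $1$ to $\mathcal E(\chi)$.

Otherwise $\mathrm{vol}(U)\le D/2$. The function $e=\chi-\mathbf 1_S$ is supported on $U$, and $|e|=\mathrm{dist}(\chi,\{0,1\})$. Counting only the edges that leave $U$, (6) gives
$$\mathcal E(\chi)\ge\tfrac12\sum_u\deg(u)\,e(u)^2\ge\tfrac14\mathcal E(e).$$
Hence $\sqrt\kappa\le\mathcal E(\mathbf 1_S)^{1/2}\le\mathcal E(\chi)^{1/2}+\mathcal E(e)^{1/2}\le3\,\mathcal E(\chi)^{1/2}$. This proves (7).

**Step 3: summation.** For $j\ge1$, put $x=2^{-j-1}V_H$ and $I_j=\{t\ge0:x<N(t)\le2x\}$. The intervals $I_j$ with $2^{-j}>s/2$ cover $[0,t_0)$, and for these we have $x>D/4$.

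On $I_j$ we may take $\kappa=\Psi_jx$. The vertices with values in the interior of $I_j$ have total volume at most $x$. A greedy division therefore splits $I_j$ into at most
$$1+\frac{2x}{\max\{\kappa,D\}}\le\frac{6x}{\max\{\kappa,D\}}$$
intervals to which (7) applies. Thus
$$\int_{I_j}N\le2x\cdot\frac{9F}{\Psi_jx}\cdot\frac{6x}{\max\{\Psi_jx,D\}}\lesssim F\,\frac{2^{-j}}{\Psi_j(2^{-j}\Psi_j+s)}.$$
This proves the first inequality. For the second, replace each $\Psi_j$ by its lower bound $\Psi(H)$, compare the sum with the integral formula for $T$, and use $T\ge\log2$. ∎

## Appendix B. Proof of Proposition 3

Write $\mu=\widetilde{\mathbb P}$, $\vartheta=\deg_\mu$ and $\delta=\inf_{\mathcal C}\vartheta$. Since $\mathrm{vol}_\mu(\mathcal C)\ge\delta$, we have $\delta\ge s$ and $\mathrm{vol}_{\mathbb P}(\mathcal C)\ge\mathbb P(\mathcal C)^2s$. Each event below fails with probability $O(n^{-2})$ when $c_1$ is large, and (1) forces $n$ to be large.

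### B.1 Cut, Volume and Local Spread

We use Bernstein's inequality for an order-two U-statistic $U$ with kernel in $[0,1]$ (see [11] and [9, Appendix B.1]). It states that, for a universal $c>0$,
$$\Pr(|U-\mathbb EU|\ge t)\le2\exp\{-cnt^2/(\mathbb EU+t)\}.$$
By (1), it gives the stated bound on $\mathrm{vol}(C)$, and also $\mathrm{cut}(C)\le2\phi\,n(n-1)\mathrm{vol}_{\mathbb P}(\mathcal C)$. These imply the bound on the cut.

By Chernoff's inequality, $m=|C|\ge n\mathbb P(\mathcal C)/2$, so that
$$m\psi\delta^2\ge(c_1/2)\log n.\tag{8}$$
Condition on which samples fall in $\mathcal C$, and relabel them $x_1,\dots,x_m$. They are i.i.d. with law $\mu$. Further Chernoff bounds give
$$\tfrac12m\vartheta(x_i)\le\deg_H(i)\le2m\vartheta(x_i)\quad\text{for all }i,\qquad\sum_i\vartheta(x_i)\le2m\,\mathrm{vol}_\mu(\mathcal C).\tag{9}$$
Hence $s(H)\ge s/16$.

### B.2 Conductance

We extend a cut of the sample to a fractional cut of the population. We then compare the two through walks of length three.

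**Step 1: fractional cuts.** For $u:\mathcal C\to[0,1]$, let $Q(u)=\iint k(x,y)\,u(x)(1-u(y))\,d\mu\,d\mu$. We claim that
$$Q(u)\ge\frac\psi4\min\Bigl\{\int u\vartheta\,d\mu,\ \int(1-u)\vartheta\,d\mu\Bigr\}.\tag{10}$$
Let $u_0$ be a median of $u$ for $\vartheta\,d\mu$. Replacing $u$ by $1-u$ if necessary, assume $u_0\le1/2$. Cauchy–Schwarz gives $Q(u)\ge\int u(1-u)\vartheta\,d\mu$. Also $u(x)(1-u(y))\ge(u(x)-u(y))_+$, so
$$Q(u)\ge\int_0^1\mathrm{cut}_\mu\{u>t\}\,dt\ge\psi\int|u-u_0|\,\vartheta\,d\mu.$$
Now (10) follows from the pointwise inequality $u\le2u(1-u)+2|u-u_0|$.

**Step 2: three-step kernels.** Define
$$K_2(x,z)=\int\frac{k(x,y)k(y,z)}{\vartheta(y)}\,d\mu(y),\qquad K_3(x,z)=\int\frac{k(x,y)K_2(y,z)}{\vartheta(y)}\,d\mu(y).$$
Both integrands lie in $[0,1/\delta]$, because $K_2(y,z)\le\vartheta(y)/\delta$. Let
$$\widehat K(i,j)=\frac1{m^2}\sum\frac1{\vartheta(x_l)\vartheta(x_{l'})},$$
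where the sum runs over all walks $i,l,l',j$ in $H$.

A sum of independent variables in $[0,b]$ is at least half its mean minus $bt$, with probability at least $1-e^{-t}$. Apply this with $t=4\log n$, conditionally on two sample points. For all $l\ne j$ and $i\ne j$ we get
$$\frac1m\sum_{l'\ne l,j}\frac{k(x_l,x_{l'})k(x_{l'},x_j)}{\vartheta(x_{l'})}\ge\frac{K_2(x_l,x_j)}4-\frac t{m\delta},$$
$$\frac1m\sum_{l\ne i,j}\frac{k(x_i,x_l)K_2(x_l,x_j)}{\vartheta(x_l)}\ge\frac{K_3(x_i,x_j)}4-\frac t{m\delta}.$$
By (9), $\frac1m\sum_{l\ne i}k(x_i,x_l)/\vartheta(x_l)\le2\vartheta(x_i)/\delta$. Combining these three bounds gives, for a universal $c$,
$$K_3(x_i,x_j)\le16\,\widehat K(i,j)+\frac{c\,\vartheta(x_i)\log n}{m\delta^2}.\tag{11}$$

By (9), the weight of a walk in $\widehat K$ is at most $4/(\deg_H(l)\deg_H(l'))$. The quantities $1/(\deg_H(l)\deg_H(l'))$ sum to one over the walks that use a given oriented edge at a given step. Every walk from $S$ to $S^c$ leaves $S$ at one of its three steps. Hence, for all $S\subseteq C$,
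$$\sum_{i\in S,\,j\notin S}\widehat K(i,j)\le12\,\mathrm{cut}_H(S).\tag{12}$$

**Step 3: extension.** Let $\mathcal B$ be the set of $x\in\mathcal C$ for which $\sum_ik(x_i,x)$ lies outside $[\frac12m\vartheta(x),2m\vartheta(x)]$. By Chernoff's inequality and Fubini's theorem, $\mathbb E\mu(\mathcal B)\le n^{-6}$. So we may assume that $\mu(\mathcal B)\le n^{-3}$.

Put $w(S)=\frac1m\sum_{i\in S}\vartheta(x_i)$, and take any nonempty $S\subset C$ with $w(S)\le w(C\setminus S)$. Define
$$u(x)=\frac{\sum_{i\in S}k(x_i,x)}{\sum_ik(x_i,x)}\quad\text{for }x\notin\mathcal B,$$
and set $u=0$ on $\mathcal B$. Both integrals in (10) are then at least $w(S)/4$. By (10), (11) and (12),
$$\frac{\psi\,w(S)}{16}\le Q(u)\le\frac2{n^3}+\frac4{m^2}\sum_{i\in S,\,j\notin S}K_3(x_i,x_j)\le\frac2{n^3}+\frac{768\,\mathrm{cut}_H(S)}{m^2}+\frac{4c\log n}{m\delta^2}\,w(S).$$
By (8), we have $\psi w(S)\ge n^{-2}$, and the first and last terms on the right can be absorbed into the left side. Thus $\mathrm{cut}_H(S)\gtrsim\psi m^2w(S)\gtrsim\psi\,\mathrm{vol}_H(S)$. This proves that $\Psi(H)\gtrsim\psi$. ∎

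## Appendix C. Proof of Proposition 4

### C.1 Isoperimetry

The following lemma uses the familiar method of averaging over segments (compare [6]).

**Lemma 1.** *Assume (D3). Let $\Omega_1,\Omega_2,\Omega_3$ be a measurable partition of $\mathcal C$ with $\mathrm{dist}(\Omega_1,\Omega_2)\ge t$, and put $w_i=\nu(\Omega_i)/\nu(\mathcal C)$. Then*
$$w_3\ge2^{-d-1}\,\frac t{M\rho}\,w_2\,w_1^{1-1/(2d)}.$$

*Proof.* Pull the partition back to the convex set, where the first two parts are at distance at least $t/M$. Let $x,z$ be independent uniform points of that set, and let
$$I(y)=\Pr\bigl(x\in\Omega_1,\ z\in\Omega_2,\ (1-y)x+yz\in\Omega_3\bigr).$$
Every segment from $\Omega_1$ to $\Omega_2$ has at least a fraction $t/(M\rho)$ of its length in $\Omega_3$. So $\int_0^1I\ge tw_1w_2/(M\rho)$.

Fixing either endpoint gives $I(y)\le w_3\min\{w_1y^{-d},(1-y)^{-d}\}$. This is at most $2^dw_3w_1^{1/(2d)}y^{-1/2}$. For $y\ge1/2$ this is immediate, and for $y\le1/2$ it follows by taking a weighted geometric mean of the two bounds. Integrating over $y$ finishes the proof. ∎

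### C.2 The Flux Constant

Put $N_0=n\lambda r^d$. Take a maximal $r/8$-separated subset of $\mathcal C$, and partition $\mathcal C$ into its $J$ Voronoi cells. Each cell has diameter at most $r/4$. Since $\mathcal C$ is a union of balls of radius $\sigma$, each cell also contains a ball of radius $r/32$. Thus the cells have measure $\asymp r^d$, and
$$J\asymp\nu(\mathcal C)/r^d\lesssim\min\{n,(\rho/r)^d\}.$$
By (2) and Chernoff's inequality, with probability $1-O(n^{-2})$ every cell contains $\asymp N_0$ sample points. All degrees in $H$ are then $\asymp N_0$, and $s(H)\asymp1/J$.

Let $S\ne\emptyset$ carry at most a fraction $2^{-j}\le1/2$ of the volume of $H$. Then $|S|\lesssim2^{-j}N_0J$, and the complement of $S$ in $H$ has $\gtrsim N_0J$ points. Call a cell *full* if more than half of its points lie in $S$, and *empty* otherwise. Let $b$ be the number of points that are in $S$ but in an empty cell, or outside $S$ but in a full cell.

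Each cell is a clique, so $\mathrm{cut}_H(S)\gtrsim N_0b$. If $b\ge c|S|$ for a small constant $c$, then $\mathrm{cut}_H(S)\gtrsim\mathrm{vol}_H(S)$.

Otherwise, the union $\Omega$ of the full cells has measure $\asymp r^d|S|/N_0\lesssim2^{-j}\nu(\mathcal C)$. The union $\Omega_2$ of the empty cells has measure $\asymp\nu(\mathcal C)$. Let $\Omega_3$ be the union of the full cells within distance $r/2$ of an empty cell. Each such cell is completely joined to an empty cell, so
$$\frac{\mathrm{cut}_H(S)}{\mathrm{vol}_H(S)}\gtrsim\frac{\nu(\Omega_3)}{\nu(\Omega)}.$$
Either the last ratio is at least $1/2$, or we apply Lemma 1 with $\Omega_1=\Omega\setminus\Omega_3$ and $t=r/2$. In all cases,
$$\Psi_j\gtrsim\min\Bigl\{1,\ \frac r{M\rho}\,2^{j/(2d)}\Bigr\}.$$
In particular, $H$ is connected. Since $\rho\ge\sigma\ge4r$, Proposition 2 gives
$$\tau(H)\lesssim1+\log J+\frac{M^2\rho^2}{r^2}\sum_{j\ge1}2^{-j/d}\lesssim\frac{M^2\rho^2}{r^2}.$$

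### C.3 The Relaxed Cut

Kneser's inequality ([13]; see also [9, Appendix C.3]) states that
$$\nu\{x:\mathrm{dist}(x,\mathcal C)\le t\}\le(1+t/\sigma)^d\,\nu(\mathcal C).$$
So for $t\le\sigma$, the points outside $\mathcal C$ and within distance $t$ of it have measure $\lesssim\nu(\mathcal C)t/\sigma$.

Let $\mathcal A=\{x\notin\mathcal C:\mathrm{dist}(x,\mathcal C)\le r\}$ and $\mathcal S=\{x:r<\mathrm{dist}(x,\mathcal C)\le\sigma\}$. The envelope $\lambda-\theta t^\gamma$ in (D2) is nonincreasing, and its mean over $[0,r]$ is at most $\epsilon\lambda$. The layer-cake formula therefore gives $\mathbb P(\mathcal A)\lesssim\epsilon\lambda\nu(\mathcal C)r/\sigma$. Also $f\le\epsilon\lambda$ on $\mathcal S$.

Put $N_1=n\lambda\nu(\mathcal C)$, and note that $N_1r/\sigma\gtrsim N_0$. By (2) and Chernoff's inequality, the following hold with probability $1-O(n^{-2})$.

- $\mathcal A$ contains $\lesssim\epsilon N_1r/\sigma$ sample points, each of degree $\lesssim N_0$.
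- $\mathcal S$ contains $\lesssim\epsilon N_1$ sample points, each with $\lesssim\epsilon N_0$ neighbors in $\mathcal S$.

By Appendix C.2, $\mathrm{vol}(\mathcal C[X])\gtrsim N_0N_1$.

In Definition 2, let $g=1$ where $\mathrm{dist}(x,\mathcal C)\le\sigma/2$ and $g=0$ where this distance is at least $3\sigma/4$, with linear interpolation between. An edge on which $g$ varies has both ends in $\mathcal S$. Hence $\mathcal E(g)\lesssim\epsilon^2N_0N_1r^2/\sigma^2$.

An edge that meets the support of $g-\mathbf 1_{\mathcal C}$ either meets $\mathcal A$ or has both ends in $\mathcal S$. So the first term in Definition 2 is $\lesssim N_0N_1(\epsilon r/\sigma+\epsilon^2)$. Dividing by $\mathrm{vol}(\mathcal C[X])$ completes the proof. ∎

## Appendix D. Proofs of the Main Theorems

### D.1 Proofs of Theorems 3 and 4

For $\alpha\le1/2$ we have $2\alpha\le a\le4\alpha$. For admissible $\beta$, the conclusion of Proposition 1 gives $\mathrm{err}(S_{\beta,v})\le900\,\Theta_a/\eta$.

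In Theorem 3, Propositions 2 and 3 give $\tau(H)\lesssim T(\psi,s)$ and $\Theta_a\le3\phi/a$. Proposition 1 thus applies when $c_2$ is large. For the minimum with $1$, note that the error is always at most $1+1/(\beta\,\mathrm{vol}(\mathcal C[X]))\le21$.

In Theorem 4, use Proposition 4 instead. The term $\epsilon^2$ is absorbed because $\alpha\le r^2/\sigma^2$. ∎

### D.2 Proof of Theorem 5: The Construction

By the scaling property of $T$, it suffices to construct a cluster with $\Phi_{\mathbb P,r}\lesssim\phi$, $\Psi_{\mathbb P,r}\gtrsim\psi$ and $s_{\mathbb P,r}\gtrsim s$. Write $T=T(\psi,s)$. Decreasing $\phi$ if necessary, we may assume that $\phi\le1/T$.

Let $K$ be a large universal constant, chosen at the end. *No implied constant below depends on $K$.* Take $c_3$ small enough that $T\ge K^2$. From now on, put
$$\theta=K/T\le1/K,\qquad\omega=\phi/\theta\le1/K.$$

**Sites.** For every large even $N$ there is a 3-regular graph on $N$ vertices whose conductance exceeds a positive universal constant [5]. Choose such a graph with $N\asymp1+\psi/s$, and with $N$ larger than a suitable universal constant. Replace each edge by a path of length $\ell=\lceil1/\max\{\psi,s\}\rceil$. Call the $J\asymp N\ell$ resulting vertices *sites*. Let $k_1=\lceil s/\psi\rceil$ and $q=1/k_1$. Checking the cases $\psi\ge s$ and $\psi\le s$ separately, we find
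$$J\asymp1/s,\qquad q/\ell\asymp\psi,\qquad\ell^2\log N/q\asymp T.\tag{13}$$

For any real function $(g_z)$ on the sites, there is a constant $m$ such that
$$\sum_z|g_z-m|\lesssim\ell\sum_{z\sim z'}|g_z-g_{z'}|.\tag{14}$$
Indeed, let $m$ be a median over the $N$ original vertices. Expansion bounds the sum over those vertices by a constant times the total variation $\sum_{z\sim z'}|g_z-g_{z'}|$. Every other site differs from an endpoint of its path by at most the variation along that path.

**Atoms.** Let $w=\sqrt{\omega/J}$ and $k_2=\lceil1/(\theta w)\rceil$. We use unnormalized masses, which does not affect the three functionals. Each site $z$ consists of atoms $(z,i,j)$, for $i\le k_1$ and $j\le k_2$, of equal mass and total mass $1/J$. The decoy consists of atoms $b_1,\dots,b_{k_2}$, of equal mass and total mass $w$. The adjacencies are as follows.

- The atoms within a site are all adjacent, and so are the decoy atoms.
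- For neighboring sites $z\sim z'$, the atom $(z,i,j)$ is adjacent to $(z',i,j')$ for all $j'$.
- The atom $b_j$ is adjacent to $(z,i,j)$ for all $z$ and $i$.

A site atom thus sees mass $\asymp1/J$ in the sites and mass $w/k_2\asymp\phi/J$ in the decoy. A decoy atom sees mass $w$ in the decoy and mass $1/k_2\asymp\theta w$ in the sites.

**Embedding.** Let $d$ be the number of atoms, let $A$ be their adjacency matrix, and put $\kappa=1/(10d)$. Choose linearly independent unit vectors $y_1,\dots,y_d\in\mathbb R^d$ with Gram matrix $I+\kappa A$, and set $r^2=2-\kappa$. Adjacent atoms are at distance less than $r$. Distinct nonadjacent atoms are at distance greater than $r$.

Let $\Sigma$ be the convex hull of the site atoms. Every point $y=\sum_it_iy_i$ of $\Sigma$ is at distance less than $r$ from all atoms of some site. To see this, suppose first that some $t_i\ge3/4$. Then $\|y-y_j\|^2\le2-3\kappa/2$ for every $j$ in the site of $i$. Otherwise $\|y\|^2\le3/4+\kappa$, and $\|y-y_j\|^2\le7/4+\kappa<r^2$ for every $j$.

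For a small $\xi>0$, let $\mathcal C$ be the open $\xi$-neighborhood of $\Sigma$. Spread the mass of each atom uniformly over the ball of radius $\xi$ around it. The decoy balls then lie outside $\mathcal C$, and the adjacencies above are preserved.

Spread a further mass $\zeta>0$ uniformly over the rest of $\mathcal C$, and call this the *background*. We take $\zeta$ sufficiently small in terms of all the other parameters. Finally, put mass $2$ on a distant ball of radius $\xi$. Its only role is to ensure that $\mathcal C^c$ has larger volume than $\mathcal C$. Normalizing gives $\mathbb P$.

**The three functionals.** Every point of $\mathcal C$ sees mass at least $1/J$ in the sites, and the volume of $\mathcal C$ is $\asymp1/J$. Hence $s_{\mathbb P,r}\gtrsim1/J\asymp s$ and $\Phi_{\mathbb P,r}\lesssim\phi$.

For the conductance, let $\mu'$ be the mass on the site balls, and let $\mu$ be $\mu'$ plus the background. Let $g$ be the indicator of a subset of $\mathcal C$, let $g_z$ be its $\mu'$-averages over the sites, and let $\mathcal V=\iint k\,|g(x)-g(y)|\,d\mu\,d\mu$.

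Pairs within a site $z$ contribute at least $J^{-1}\int_z|g-g_z|\,d\mu'$ to $\mathcal V$. Pairs in neighboring sites contribute at least $qJ^{-2}|g_z-g_{z'}|$, since each point sees exactly a fraction $q$ of the other site. By (14),
$$J^{-1}\int|g-m|\,d\mu'\lesssim(\ell/q)\,\mathcal V.$$
For a background point $y$, average the inequality $|g(y)-m|\le|g(y)-g(x)|+|g(x)-m|$ over its $\mu'$-neighbors $x$. This shows that the background contributes $\lesssim\mathcal V+\zeta\int|g-m|\,d\mu'$ to $\int|g-m|\deg_\mu d\mu$. Therefore
$$\int|g-m|\deg_\mu d\mu\lesssim(\ell/q)\,\mathcal V.$$
The left side is at least the smaller of the volumes of the set and of its complement in $\mathcal C$. By (13), $\Psi_{\mathbb P,r}\gtrsim\psi$.

**The sample graph.** Let $C=\mathcal C[X]$. Let $Z\subset C$ be the background samples, let $C'=C\setminus Z$, and let $B$ be the decoy samples. With probability tending to one, the following hold.

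- **(G1)** $B$ is a clique with $|B|\ge4$ and $\mathrm{vol}(B)\asymp\omega\,\mathrm{vol}(C)$. No edge leaves $B\cup C$. We have $P\mathbf 1_C\asymp\theta$ on $B$, and $P\mathbf 1_B\asymp\phi$ on $C'$.
- **(G2)** $P\mathbf 1_Z\le\phi$ everywhere. In particular, $\mathrm{vol}(Z)\lesssim\phi\,\mathrm{vol}(C)$, so $C'$ carries at least $99\%$ of the volume of $C$.
- **(G3)** $\tau(G_{n,r}[C])\lesssim T$.
- **(G4)** For each $v\in C'$ there is a function $g:B\cup C\to[0,1]$ that vanishes on $B\cup Z$, at $v$, and at all neighbors of $v$. It equals $1$ on at least half the volume of $C$, and it satisfies $|g-Pg|\lesssim1/T$ on $C'$.

Properties (G1) and (G2) follow from the law of large numbers. Property (G3) follows from Propositions 2 and 3.

For (G4), let $e$ be an edge of the expander whose path contains the site of $v$, and let $R=\lfloor\frac14\log_2N\rfloor$. On the expander vertices, set
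$$g(x)=\min\{1,(\mathrm{dist}(x,e)-1)_+/R\},$$
with distances measured in the expander. At the $i$th site of the path from $x$ to $x'$, set
$$g=g(x)+(g(x')-g(x))\sin^2\bigl(\pi i/(2\ell)\bigr).$$
Then $g$ vanishes on the site of $v$ and on its neighboring sites. It equals $1$ on all but a fraction $O(N^{-3/4})$ of the sites. At every site $z$,
$$\Bigl|\sum_{z'\sim z}(g_{z'}-g_z)\Bigr|\lesssim\frac1{R\ell^2}.$$
Give each point of $C'$ the value of its site, and set $g=0$ on $B\cup Z$. The numbers of neighbors that a point has in its neighboring sites agree up to a factor $1+o(1)$. So by (13), on $C'$,
$$|g-Pg|\lesssim\frac q{R\ell^2}+\phi+o(1)\lesssim\frac1T .$$

### D.3 Proof of Theorem 5: Every Sweep Cut Fails

Assume (G1)–(G4), and fix $v\in C'$, $a>0$ and $\beta\ge0$. We work on $B\cup C$ and write
$$\int\chi=\frac1{\mathrm{vol}(C)}\sum_x\deg(x)\chi(x),\qquad h=\mathrm{vol}(C)\,h_v,\qquad t=\beta\,\mathrm{vol}(C).$$
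Thus $\int h=1$, and the sweep cut is $S=\{h>t\}$. The PPR equation says that, for every function $\chi$,
$$\int h\,(a\chi+\chi-P\chi)=a\chi(v).\tag{15}$$

Suppose, for a contradiction, that
$$\mathrm{vol}(C\setminus S)\le\mathrm{vol}(C)/K\qquad\text{and}\qquad|B\cap S|\le|B|/4.\tag{16}$$
If (16) fails, then $\mathrm{err}(S)\gtrsim\min\{1/K,\omega\}=\phi T/K$. So a contradiction proves the theorem. Note that (16) gives $t\ge\min_Bh>0$. Let $g$ be the function in (G4).

**Case 1: $a\ge\sqrt K/T$.** Taking $\chi=\mathbf 1_Z$ in (15) gives $\int_Zh\le\phi/(1+a)$. Taking $\chi=\mathbf 1_B$ gives
$$\int_Bh\,(a+P\mathbf 1_C)=\int_Ch\,P\mathbf 1_B\lesssim\phi.$$
Hence $\int_Bh\lesssim\omega$, and so $\int_{C'}h\ge1/2$. The middle integral is therefore $\asymp\phi$, and $\int_Bh\asymp\phi/(a+\theta)$.

Since $B$ is a clique, each $b\in B$ satisfies $(1+a)\deg(b)h(b)\ge\sum_{b'\in B\setminus\{b\}}h(b')$. Also $\deg(b)\asymp|B|$. Thus
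$$t\ge\min_Bh\gtrsim\frac1{(1+a)\,\omega}\int_Bh\gtrsim\frac\theta{(1+a)(a+\theta)}.\tag{17}$$

Now take $\chi=g$. We have $g(v)=Pg(v)=0$, and $p_v$ has mass at most $1/(1+a)$ away from $v$. Consequently,
$$a\int hg=\int h\,(Pg-g)\lesssim\frac1{T(1+a)}+\theta\int_Bh+\int_Zh\lesssim\frac1{T(1+a)},$$
where we used $\theta\le1$ and $\phi\le1/T$. By (16), $\int hg\ge t/4$. Comparing with (17) yields
$$1\lesssim\frac{a+\theta}{a\theta T}=\frac1{\theta T}+\frac1{aT}\le\frac1K+\frac1{\sqrt K}.$$
This is false for large $K$.

**Case 2: $a<\sqrt K/T$.** Put $u=h-t$, and let $I_+=\int_{C'}u_+$ and $I_-=\int_{C'}u_-$. We show that $I_+$ and $I_-$ are both small, and then that this is incompatible with (G4).

*The negative part.* By (3), the flux of $u_-$ across any level is at most
$$at\,\mathrm{vol}((B\cup C)\setminus S)\lesssim at\,\mathrm{vol}(C)/K.$$
By (16), the support of $u_-$ in $C$ carries less than half the volume of $G_{n,r}[C]$. On $C'$, induced degrees are at least half the full degrees. So (G3) gives
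$$I_-\lesssim atT/K.\tag{18}$$

*The positive part outside $C'$.* Away from $v$ we have $h\le Ph$, and hence $u_+\le Pu_+$. Sum this inequality over $Z$ and over $B\cap S$. By (16), $P\mathbf 1_{B\cap S}\le1/2$ on $B$. Thus, for a universal $c$,
$$\int_Zu_+\le\phi\int u_+,\qquad\int_Bu_+\le c\,\phi I_++\frac12\int_Bu_++\int_Zu_+ .$$
Since $\phi$ is small, it follows that
$$\int_{B\cup Z}u_+\lesssim\phi I_+.\tag{19}$$

*The positive part on $C'$.* Let $U=B\cup(Z\setminus S)$. Taking $\chi=\mathbf 1_U$ in (15) gives
$$\int_{U^c}u\,P\mathbf 1_U=\int_Uu\,P\mathbf 1_{U^c}+a\int_Uh.$$
Here $P\mathbf 1_U\asymp\phi$ on $C'$, and $P\mathbf 1_{U^c}\lesssim\theta$ on $B$. Also $u>0$ on $Z\cap S$, $u\le0$ on $Z\setminus S$, and $\int_U1\lesssim\omega$. Using (19), we get
$$\phi I_+\lesssim\phi I_-+(\theta+a)\,\phi I_++at\,\omega.$$
The middle term can be absorbed, because $\theta+a\le2/K$. Since $\omega/\phi=T/K$, (18) gives
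$$I_++I_-\lesssim atT/K.\tag{20}$$

*The contradiction.* Take $\chi=g$ in (15), and use $\int(g-Pg)=0$. This gives
$$at\int g=-\int u\,(ag+g-Pg).$$
On $C'$ we have $|ag+g-Pg|\lesssim\sqrt K/T$. On $B\cup Z$ we have $-(ag+g-Pg)=Pg\in[0,1]$. Since $\int g\ge1/2$ and $\phi\le1/T$, (19) and (20) imply
$$at\lesssim\frac{\sqrt K}T\,(I_++I_-)\lesssim\frac{at}{\sqrt K}.$$
As $at>0$, this too is false for large $K$. ∎
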